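\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\cprime}{\/{\mathsurround=0pt$'$}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\tE}{\tilde{\mathscr{E}}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\tB}{\tau^{\mathbf{B}}}
\newcommand{\tI}{\tau^{\mathbf{I}}}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{coord}{Coordinates}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Conservation laws and infinite-dimensional coverings]{Nonlocal
  conservation laws of PDEs possessing infinite-dimensional coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

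\begin{abstract}
  Krasil{\cprime}shchik associated a nonlocal conservation law with every
  nontrivial finite-dimensional covering of a two-dimensional equation and
  asked what happens for infinite-dimensional coverings. We study coverings
  given by two commuting vector fields. They include all finite-dimensional
  coverings in dimension two and the dispersionless Lax pairs in any
  dimension~$n$. For $n\geq3$ we prove that such a covering of a normal
  equation, if it detects the equation and has a spectral variable, yields an
  explicit family of nontrivial conservation laws with an arbitrary function
  of $n-2$ arguments. An example shows that the spectral variable cannot be
  dispensed with.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A solution of a B\"acklund system $w_{x^i}=X_i$, $i=1,2$, depends on a constant
of integration. For the sine-Gordon equation, Bianchi~\cite{Bianchi} observed
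that the logarithm of the derivative of~$w$ with respect to this constant is a
potential of the form
\begin{equation}\label{eq:bianchi}
  \frac{\pd X_1}{\pd w}\,dx^1+\frac{\pd X_2}{\pd w}\,dx^2.
\end{equation}
The main theorem of Krasil{\cprime}shchik's paper~\cite{K} grew out of this
remark: a differentially connected two-dimensional equation with a nontrivial
finite-dimensional covering has at least one nontrivial nonlocal conservation
law. His procedure gives nothing for the infinite-dimensional covering of
Pavlov's equation, and he asked whether this is the fault of such coverings or
of the method. The question matters because determined equations with $n>2$
independent variables have, locally, no nontrivial coverings of finite
rank~\cite{Marvan}.

For $n>2$, the results known to us concern individual equations. Makridin and
Pavlov~\cite{MP} found generating equations of three-component conservation
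laws for the dispersionless KP equation and for the Mikhal\"ev (Pavlov)
equation. Lelito and Morozov~\cite{LM} constructed such laws for several
Lax-integrable equations in dimension three. Other families are known for the
$ABC$ equation~\cite{KSM}, the Przanowski equation~\cite{KS} and the Euler
equation~\cite{Morozov}. The hard part is usually nontriviality, which is
proved for each equation separately, see the discussion in~\cite{KS}.

We prove three general statements.
\begin{itemize}
\item Theorem~\ref{thm:main} extends the theorem of~\cite{K} to all dimensions.
  For $n\geq3$ it gives conservation laws that depend on an arbitrary function
  of $n-2$ arguments. Its hypotheses on the covering are checked by computing
  one commutator, and the spectral parameter is not assumed to be
  nonremovable. For $n=2$ we give a new proof, since a step of the original one
  fails (Remark~\ref{rem:gap}).
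\item Theorem~\ref{thm:iso} shows that for isospectral Lax pairs in dimension
  three such a family lives on the covering itself. This applies to the example
  left open in~\cite{K}.
\item Theorem~\ref{thm:no} exhibits an equation with a covering of the same
  shape for which the equation, the covering and all the extensions used
  in~\cite{K} or here have only locally trivial conservation laws.
\end{itemize}
So the failure is due to the method in the case of Pavlov's equation, but not in
general. Note that any equation acquires conservation laws in \emph{some}
infinite-dimensional covering, for instance in its product with an unrelated
equation. For this reason our statements for $n\geq3$ name both the covering and
the laws.

Sec.~\ref{sec:prelim} contains the definitions, Sec.~\ref{sec:main} the
construction and the proofs, and Sec.~\ref{sec:examples} the examples.

\section{Preliminaries}\label{sec:prelim}

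Our terminology is that of~\cite{AMS-book,Trends}. Let $\E\subset J^\infty$ be
the infinite prolongation of a system $F=(F^1,\dots,F^r)=0$ with $n\geq2$
independent variables. A smooth function depends on finitely many coordinates.
A conservation law is a horizontal $(n-1)$-form closed with respect to the
horizontal differential~$d_h$, and it is trivial if it is $d_h$-exact. We call
it \emph{nowhere trivial} if it is not exact on any open set. All considerations
are local, open sets are nonempty, and repeated indices are summed.

We call $\E$ \emph{normal} if the functions~$F^j$ and all their total
derivatives form a part of a local coordinate system on~$J^\infty$. Every system
that can be put in Cauchy--Kovalevskaya form is normal. Two consequences will be
used, and both persist when nonlocal variables are added:
\begin{itemize}
\item[(N1)] a function that vanishes on $\E$ equals $G(F)$ for some operator $G$
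  in total derivatives;
\item[(N2)] if $G(F)=0$ identically, then the coefficients of $G$ vanish
  on~$\E$.
\end{itemize}

Denote the independent variables by $x^1,x^2,z^1,\dots,z^q$, where $q=n-2$, and
the corresponding total derivatives by $D_1,D_2,T_1,\dots,T_q$. The index~$i$
takes the values $1,2$, while $a,b$ run from $1$ to~$q$. A \emph{transport
covering} $\tau\colon\tE\to\E$ is given by a system
\begin{equation}\label{eq:transport}
  w_{x^i}+A_i^a\,w_{z^a}=X_i,\qquad w=(w^1,\dots,w^s),\quad s\geq1.
\end{equation}
Here the scalars $A_i^a$ and the $s$-vectors $X_i$ are functions on an open
subset of $\E\times\RR^s$, and the vector fields
\[
  \hat V_i=D_i+A_i^aT_a+X_i\cdot\frac{\pd}{\pd w}
\]
are required to commute. For $n=2$ this is an arbitrary covering of finite
rank~$s$. For $n\geq3$ the rank is infinite. The dispersionless Lax pairs
of~\cite{CK} correspond to $s=1$, with $w$ the spectral variable. An isospectral
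Lax pair is included by declaring its parameter a nonlocal variable with zero
right-hand sides in~\eqref{eq:transport}.

\begin{coord}
  Write columns of height $q+s$ as $p=(p^a,p^w)$ and put $\bA_i=(A_i^a,X_i)$.
  Primes denote Jacobians and Hessians with respect to the commuting fields
  $T_1,\dots,T_q,\pd/\pd w^1,\dots,\pd/\pd w^s$. The components of
  $[\hat V_1,\hat V_2]$ form the column
  \begin{equation}\label{eq:curv}
    \cR=D_1\bA_2-D_2\bA_1+\bA_2'\bA_1-\bA_1'\bA_2.
  \end{equation}
  The fiber coordinates of $\tau$ are the $z$-derivatives $w_\sigma$, and the
  total derivatives on $\tE$ are
  \[
    \tilde T_a=T_a+\sum_\sigma w_{\sigma a}\cdot\frac{\pd}{\pd w_\sigma},\qquad
    \tilde D_i=D_i+\Ev_{X_i-A_i^aw_a},
  \]
  where $\Ev_g=\sum_\sigma\tilde T_\sigma(g)\cdot\pd/\pd w_\sigma$. The fields
  $V_i=\tilde D_i+A_i^a\tilde T_a$ act as $\hat V_i$ on functions on
  $\E\times\RR^s$. One has
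  \begin{align}
    [\tilde D_1,\tilde D_2]&=\Ev_R,& R&=\cR^w-\cR^aw_a,\label{eq:R}\\
    [\tilde D_i,\Ev_g]&=\Ev_{L_ig},& L_i&=V_i-M_i,\quad
    M_i=\frac{\pd X_i}{\pd w}-w_a\frac{\pd A_i^a}{\pd w}.\label{eq:L}
  \end{align}
  These formulas also hold off the equation, for any extension of $\bA_i$ to
  $J^\infty\times\RR^s$. On $\tE$ we have $R=0$, so $[V_1,V_2]=0$ and
  $[L_1,L_2]=0$.

  An \emph{invisible symmetry} is a field $\Ev_g$ on an open subset of $\tE$
  with $L_1g=L_2g=0$. As in~\cite{K}, $\tI$ is the covering over $\tE$ defined
  by this linear system. From
  $V_i(w_a)=\tilde T_a(X_i)-\tilde T_a(A_i^b)w_b$ one obtains
  \begin{equation}\label{eq:var}
    V_ip=\bA_i'p\quad\Longrightarrow\quad L_i(p^w-p^aw_a)=0.
  \end{equation}
\end{coord}

An operator is \emph{transversal} if it contains only the derivatives $T_a$
(or~$\tilde T_a$). For $n\geq3$ we need two conditions on~$\tau$. Both are open,
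so it suffices to check them at one point and to pass to a neighborhood.
\begin{itemize}
\item $\tau$ has \emph{moving planes} if the derivatives $\pd A_i^a/\pd w$ do
  not vanish simultaneously. In other words, the plane spanned by the fields
  $D_i+A_i^aT_a$ depends on~$w$.
\item $\tau$ is \emph{essential} if $\bA_i$ can be extended off $\E$ so that
  $\cR=\Delta(F)$, where $\Delta$ is a transversal matrix operator whose
  coefficients do not vanish simultaneously on $\E\times\RR^s$.
\end{itemize}

\begin{remark}
  Only the nonvanishing of $\Delta$ is a restriction. By (N1), $\cR$ is a
  combination of total derivatives of~$F$. Let $H$ be one of these derivatives.
  A term $c\,D_1H$ is removed by subtracting $cH$ from $\bA_2$, and this creates
  only terms with fewer $x$-derivatives of~$F$. Terms $c\,D_2H$ are treated in
  the same way. The operator $\Delta$ is an analog of Marvan's characteristic
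  element~\cite{Marvan}.
\end{remark}

A form $\beta=\beta_i\,dx^i$ on $\tE$ is a \emph{cocycle} if
$V_1\beta_2=V_2\beta_1$, and a \emph{coboundary} if $\beta_i=V_ig$ for some
function~$g$. \emph{Lagrangian variables} are nonlocal variables
$\zeta=(\zeta^1,\dots,\zeta^q)$ subject to
\[
  V_i\zeta=0,\qquad\det(\pd\zeta/\pd z)\neq0.
\]
They can be adjoined to any transport covering. Then $dx^i,d_h\zeta^a$ is a
horizontal coframe, and the dual frame $V_i,\nabla_a$ consists of commuting
fields. Hence for any cocycle $\beta$ and any smooth function $f$ the form
\begin{equation}\label{eq:Omega}
  \Omega_f=f(\zeta)\,\beta\wedge d_h\zeta^1\wedge\dots\wedge d_h\zeta^q
\end{equation}
is a conservation law.

Finally, let $n=2$. An \emph{integral} is a function on an open subset of $\tE$
annihilated by $\tilde D_1$ and $\tilde D_2$. A covering of rank $s$ is
\emph{nowhere trivial} if no open set carries $s$ fiberwise independent
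integrals. This is the form in which nontriviality is used, near a generic
point, in~\cite{K}.

\section{The main result}\label{sec:main}

Our construction differentiates twice with respect to the constants of
integration.

\begin{example}
  The covering $w_x=u_x-\sin(u+w)$, $w_y=-u_y+\sin(u-w)$ is the one considered
  by Bianchi. The first derivative $\psi$ of $w$ with respect to the constant
  satisfies $\psi_x=-\cos(u+w)\psi$, $\psi_y=-\cos(u-w)\psi$, which
  gives~\eqref{eq:bianchi}. The second derivative, divided by $\psi$, is a
  potential of another closed form,
  \[
    \psi\,\bigl(\sin(u+w)\,dx-\sin(u-w)\,dy\bigr).
  \]
\end{example}

For a general transport covering $\tau$, define its \emph{Bianchi extension}
$\tB$ by adjoining Lagrangian variables $\zeta$ and a matrix
$\Phi\in GL_{q+s}(\RR)$ subject to
\begin{equation}\label{eq:Phi}
  V_i\Phi=\bA_i'\Phi.
\end{equation}
Differentiating~\eqref{eq:curv} once, we see that the components of the
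commutator of the extended fields are $(\cR,\cR'\Phi,0)$. Thus $\tB$ is a
transport covering over $\E$ with the same coefficients $A_i^a$, and it is
essential if $\tau$ is. Let $\Phi_j$ be the columns of $\Phi$ and set
\begin{equation}\label{eq:beta}
  \beta_{jk}=\Phi^{-1}\bA_i''(\Phi_j,\Phi_k)\,dx^i,\qquad j,k=1,\dots,q+s.
\end{equation}
Differentiating~\eqref{eq:curv} twice and using~\eqref{eq:Phi}, we get
\[
  V_1(\beta_{jk,2})-V_2(\beta_{jk,1})=\Phi^{-1}\cR''(\Phi_j,\Phi_k)=0.
\]
So every component of the column $\beta_{jk}$ is a cocycle. In foliation theory
the same expression represents the Atiyah--Molino class~\cite{Molino}.

Nontriviality rests on the next statement, which says that invisible symmetries
cannot move the planes.

\begin{proposition}\label{prop:rigid}
  Let $\E$ be normal and $n\geq3$.
  \begin{enumerate}
  \item[(a)] If $\tau$ is an essential transport covering, then $S(A_i^a)=0$ for
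    every invisible symmetry~$S$.
  \item[(b)] Let $s=1$ and let $\tau$ depend smoothly on a parameter $\lambda$.
    Assume that $\cR=\Delta(F)$, where $\Delta$ is transversal of order at most
    $d$ for all $\lambda$, and that its coefficients of order $d$ do not vanish
    simultaneously at $\lambda=\lambda_0$. If $S=\pd_\lambda+\Ev_g$ commutes
    with $\tilde D_1,\tilde D_2$ on an open subset of $\tE$ at
    $\lambda=\lambda_0$, then $S(A_i^a)=0$ there.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) Let $S=\Ev_g$. Put $\ell_g=\sum(\pd g/\pd w_\sigma)\tilde T_\sigma$, so
  that $\Ev_h(g)=\ell_g(h)$. For a transversal operator $Q$, the commutator
  $S(Q)=[S,Q]$ is obtained by applying $S$ to the coefficients. By~\eqref{eq:R},
  $R=\bar\Delta(F)$ with $\bar\Delta=\Delta^w-w_a\Delta^a$. Since $\bar\Delta$
  is affine in the coordinates $w_a$ and $\tau$ is essential, $\bar\Delta$ does
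  not vanish identically on any open subset of~$\tE$.

  \emph{Step 1.} We show that on $\tE$
  \begin{equation}\label{eq:step1}
    S(\bar\Delta)=\ell_g\circ\bar\Delta.
  \end{equation}
  Extend $g$ off the equation. By~\eqref{eq:L} and (N1),
  $[\tilde D_i,S]=\Ev_{G_i(F)}$ for some operators~$G_i$. Apply the Jacobi
  identity
  \[
    [\Ev_R,S]=[\tilde D_1,[\tilde D_2,S]]-[\tilde D_2,[\tilde D_1,S]]
  \]
  to $w$. As $S$ annihilates $F$ and its total derivatives, the result is
  \[
    \bigl(\ell_g\circ\bar\Delta-S(\bar\Delta)\bigr)(F)
    =(L_1\circ G_2-L_2\circ G_1)(F).
  \]
  By (N2), the two operators coincide on $\tE$. Every operator in total
  derivatives with values in $s$-columns has a unique expansion
  $\sum L_1^jL_2^k\circ P_{jk}$ with transversal $P_{jk}$. Indeed,
  $L_1^jL_2^k\circ P$ equals $P\circ\tilde D_1^j\tilde D_2^k$ plus terms with
  fewer factors $\tilde D_i$. The operator on the left is transversal. The one
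  on the right has $P_{00}=0$, because $L_1$ and $L_2$ commute. Hence both
  vanish, which is~\eqref{eq:step1}.

  \emph{Step 2.} Suppose that the claim is false, say $S(A_1^a)\neq0$ on an open
  set for some~$a$. Restrict to this set and put $\alpha(\xi)=A_1^a\xi_a$. Then
  $S(\alpha)$ is a nonzero linear form in $\xi$ at each point. Let $Q_0$ be a
  nonzero column of $\bar\Delta$, let $d$ be its order and let $c(\xi)$ be a
  nonzero component of its principal symbol. Define
  \[
    Q_{k+1}=L_1\circ Q_k-Q_k\circ\tilde D_1
    =\tilde D_1(Q_k)+A_1^a\tilde T_a\circ Q_k-M_1Q_k.
  \]
  The column $Q_k$ is transversal of order at most $d+k$, and the chosen
  component of its symbol of order $d+k$ is $c\alpha^k$.

  We have $[S,\Ev_h]=\Ev_{(S-\ell_g)h}$ and $[S,\tilde D_1]=0$.
  By~\eqref{eq:L} and the Jacobi identity, $S-\ell_g$ commutes with $L_1$, that
  is, $[S,L_1]=[\ell_g,L_1]$. So $S(Q_k)=\ell_g\circ Q_k$ implies
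  \[
    S(Q_{k+1})=[\ell_g,L_1]\circ Q_k+L_1\circ\ell_g\circ Q_k
    -\ell_g\circ Q_k\circ\tilde D_1=\ell_g\circ Q_{k+1}.
  \]
  By~\eqref{eq:step1}, the $s\times(s+1)$ matrix $\mathbf Q=(Q_0,\dots,Q_s)$
  therefore satisfies $S(\mathbf Q)=\ell_g\circ\mathbf Q$. Applying $S$
  repeatedly, we get
  \begin{equation}\label{eq:factor}
    S^j(\mathbf Q)=\Lambda_j\circ\mathbf Q,\qquad j=0,\dots,s,
  \end{equation}
  with transversal operators $\Lambda_j$. Let $e$ bound their orders.

  \emph{Step 3.} Let $P_j$ be the row of $S^j(\mathbf Q)$ that corresponds to
  the chosen component. Its $k$th entry has order at most $d+k$, with symbol
  $S^j(c\alpha^k)$. The determinant of these symbols is a Wronskian:
  \[
    \det\bigl(S^j(c\alpha^k)\bigr)_{j,k=0}^{s}
    =1!\,2!\cdots s!\;c^{\,s+1}\,S(\alpha)^{s(s+1)/2}.
  \]
  Fix a point $\theta$ at which $c$ is a nonzero polynomial. The determinant is
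  then a nonzero polynomial at~$\theta$.

  Consider the rows $\tilde T_\sigma\circ P_j$, $|\sigma|\leq m$, with their
  coefficients evaluated at~$\theta$. They are linearly independent over $\RR$.
  Indeed, the terms with the largest $|\sigma|$ in a linear relation would give
  homogeneous polynomials $p_j(\xi)$, not all zero, with
  $\sum_jp_jS^j(c\alpha^k)=0$ at $\theta$ for all~$k$. On the other hand,
  by~\eqref{eq:factor} these rows lie in the real span of the rows of
  $\tilde T_\sigma\circ\mathbf Q$, $|\sigma|\leq m+e$, evaluated at~$\theta$.
  Thus
  \[
    (s+1)\binom{m+q}{q}\leq s\binom{m+e+q}{q}
  \]
  for all $m$, which is false for large~$m$.

  (b) The operators $\tilde D_i$, $L_i$, $\ell_g$ and $Q_k$ do not differentiate
  with respect to~$\lambda$. Hence the identities of Steps 1 and~2, up to
  $S(\mathbf Q)=\ell_g\circ\mathbf Q$, hold at $\lambda=\lambda_0$. For $s=1$,
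  formula~\eqref{eq:factor} requires nothing more. The assumption on the order
  allows us to choose a column $Q_0$ that has order at most $d$ for all
  $\lambda$ and exactly $d$ at $\lambda_0$. Then $S(Q_k)$ has order at most
  $d+k$, with symbol $S(c\alpha^k)$, and Step~3 applies unchanged.
\end{proof}

We now pass from cocycles to conservation laws.

\begin{proposition}\label{prop:transfer}
  Let $n\geq3$ and let $\beta$ be a cocycle of a transport covering that
  contains Lagrangian variables~$\zeta$. Assume one of the following.
  \begin{enumerate}
  \item[(a)] There is a nonlocal variable $\nu$, different from the $\zeta^a$,
    on which no coefficient of~\eqref{eq:transport} depends, and
    $\beta=e^\nu\bar\beta$, where $\bar\beta$ does not depend on $\nu$ and its
    derivatives.
  \item[(b)] $n=3$, no coefficient of~\eqref{eq:transport} depends on $\zeta$,
    and $\beta=\zeta_z^\kappa\bar\beta$, where $\kappa\neq0,-1$ and $\bar\beta$
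    does not depend on $\zeta$ and its derivatives.
  \end{enumerate}
  If the form~\eqref{eq:Omega} is exact near a point where $f(\zeta)\neq0$, then
  $\beta$ is a coboundary near this point.
\end{proposition}

\begin{proof}
  (a) Let $\Omega_f$ be exact. Comparing the coefficients of
  $dx^i\wedge d_h\zeta^1\wedge\dots\wedge d_h\zeta^q$, we get
  \[
    f\beta_i=V_ig+\nabla_aP_i^a
  \]
  for some functions $g$ and $P_i^a$. Take $\nu_\sigma=\nabla_\sigma\nu$ as
  coordinates in place of the $z$-derivatives of~$\nu$. The functions
  $V_i\nu_\sigma=\nabla_\sigma(V_i\nu)$ do not involve these coordinates, and
  neither do the $V_i$- and $\nabla_a$-derivatives of the remaining ones. So the
  Euler operator
  $\delta=\sum(-1)^{|\sigma|}\nabla_\sigma\circ\pd/\pd\nu_\sigma$ commutes with
  $V_i$ and annihilates the images of the $\nabla_a$. Since
  $\delta(f\beta_i)=f\beta_i$ and $V_if=0$, we obtain
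  $\beta_i=V_i(\delta g/f)$.

  (b) Write $\tilde T$, $A_i$ for $\tilde T_1$, $A_i^1$. The coefficients of
  $dx^i\wedge dz$ give
  \[
    f\zeta_z^{\kappa+1}\bar\beta_i=\tilde D_ig+\tilde TP_i.
  \]
  Let $\delta=\sum(-\tilde T)^k\circ\pd/\pd\zeta_k$, where
  $\zeta_k=\tilde T^k\zeta$. Since $\tilde D_i\zeta=-A_i\zeta_z$ and
  $V_i\zeta_z=-\tilde T(A_i)\zeta_z$, we have
  \[
    \delta(\tilde D_ig)=\tilde D_i(\delta g)+\tilde T(A_i\,\delta g)
    =\zeta_zV_ih,\qquad h=\delta g/\zeta_z.
  \]
  Applying $\delta$ and dividing by $\zeta_z$, we find
  \[
    V_ih=-\kappa(\kappa+1)f\zeta_z^{\kappa-2}\zeta_{zz}\bar\beta_i+\dots,
  \]
  where the omitted terms do not involve $\zeta_k$ with $k\geq2$. The fields
  $Y_m=\sum_k\tilde T^k(\zeta^m)\,\pd/\pd\zeta_k$, $m=0,1,2$, are invisible
  symmetries and annihilate $A_i$, so they commute with~$V_i$. As $V_i\zeta=0$,
  so does $Y=\frac12(Y_2-2\zeta Y_1+\zeta^2Y_0)$. We have
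  $Y\zeta=Y\zeta_z=0$ and $Y\zeta_{zz}=\zeta_z^2$. Therefore
  $V_i(Yh)=-\kappa(\kappa+1)f\beta_i$, and it remains to divide by
  $-\kappa(\kappa+1)f$.
\end{proof}

In dimension two there are no planes to move, and symmetries play the opposite
role: they produce conservation laws.

\begin{proposition}\label{prop:2d}
  Let $n=2$ and let $\tau$ be a nowhere trivial covering of rank~$s$. Suppose
  that invisible symmetries $S_1,\dots,S_s$ form a frame along the fibers. Then,
  on some open set, $\tau$ has a quotient covering of rank $s-1$ with a nowhere
  trivial conservation law.
\end{proposition}

\begin{proof}
  Choose an open set with fiberwise independent integrals $I_1,\dots,I_k$, where
  $k$ is as large as possible. Then $k<s$. The entries of the matrix
  $(S_mI_j)$ are integrals. By Cramer's rule, on a smaller open set there is a
  nonvanishing field $S=c^mS_m$ such that the $c^m$ are integrals and $SI_j=0$
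  for all~$j$. It is an invisible symmetry. By the maximality of $k$, it
  annihilates every integral defined on an open subset of this set.

  Choose fiber coordinates $v^1,\dots,v^s$ with $S=\pd/\pd v^s$. The functions
  $\tilde D_iv^m$ do not depend on $v^s$. Hence $v^1,\dots,v^{s-1}$ define a
  covering, and $\omega=d_hv^s$ is a conservation law on it. If $\omega=d_hg$ on
  an open subset of the quotient, then $v^s-g$ is an integral with
  $S(v^s-g)=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $\tau$ be a transport covering over an equation $\E$ with $n$ independent
  variables.
  \begin{enumerate}
  \item[(a)] Let $n=2$ and let $\tau$ be nowhere trivial of rank~$s$. Then over
    an open subset of $\E$ there is a covering of rank at most $s^2+s-1$ with a
    nowhere trivial conservation law.
  \item[(b)] Let $n\geq3$, let $\E$ be normal, and let $\tau$ be essential with
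    moving planes. Then every open subset of the total space of $\tB$ contains
    an open set $U$ with the following property. For some component $\beta$ of
    one of the columns~\eqref{eq:beta}, the conservation law
    \[
      \Omega_f=f(\zeta^1,\dots,\zeta^{n-2})\,\beta\wedge
      d_h\zeta^1\wedge\dots\wedge d_h\zeta^{n-2}
    \]
    is nontrivial in every neighborhood of each point of $U$ at which
    $f(\zeta)\neq0$. In particular, the map $f\mapsto[\Omega_f]$ is injective on
    polynomials, and $\E$ has infinitely many linearly independent nontrivial
    conservation laws in the covering~$\tB$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (a) System~\eqref{eq:Phi} is a covering of rank $s^2$ over $\tE$. Suppose that
  it has $s^2$ fiberwise independent integrals on some open set. A common level
  set of these integrals is an invertible solution $\Phi$ on an open subset
  of~$\tE$. Its columns are invisible symmetries of $\tau$, and
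  Proposition~\ref{prop:2d} applies to~$\tau$. Otherwise the
  covering~\eqref{eq:Phi} is nowhere trivial. The right action of $GL_s(\RR)$
  gives a frame of its invisible symmetries, and Proposition~\ref{prop:2d}
  yields a covering of rank $s^2-1$ over an open subset of~$\tE$.

  (b) We claim that the columns~\eqref{eq:beta} cannot all be coboundaries on
  the same open set. Suppose that $\beta_{jk}=V_i(\Gamma_{jk})\,dx^i$ for all
  $j,k$. For the covering $\tB$, the system on the left of~\eqref{eq:var} has
  the unknowns $(p,\Psi_k,\eta)$, the variations of $((z,w),\Phi_k,\zeta)$, and
  reads
  \[
    V_ip=\bA_i'p,\qquad V_i\Psi_k=\bA_i'\Psi_k+\bA_i''(p,\Phi_k),\qquad
    V_i\eta=0.
  \]
  For each $j$ it has the solution $p=\Phi_j$, $\Psi_k=\Phi\,\Gamma_{jk}$,
  $\eta=0$. By~\eqref{eq:var} we obtain invisible symmetries $S_j$ of $\tB$ with
  $S_j(w)=\Phi_j^w-\Phi_j^aw_a$. These vectors span $\RR^s$, since $\Phi$ is
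  invertible. The covering $\tB$ is essential, so
  Proposition~\ref{prop:rigid}(a) gives
  \[
    0=S_j(A_i^a)=\frac{\pd A_i^a}{\pd w}\cdot S_j(w)
  \]
  for all $j$. Thus $\pd A_i^a/\pd w=0$, although the planes move. The claim is
  proved.

  Now examine the finitely many components of~\eqref{eq:beta} one after another.
  Whenever a component is a coboundary on an open subset of the current open
  set, pass to that subset. By the claim, we arrive at an open set $U$ and a
  component $\beta$ that is not a coboundary on any open subset of~$U$.

  Finally, write $\Phi=e^\nu\bar\Phi$ with $|\det\bar\Phi|=1$. The right-hand
  sides of the equations for $\nu$ and $\bar\Phi$ do not contain $\nu$, and
  $\beta$ is homogeneous of degree one in~$\Phi$. Hence
  Proposition~\ref{prop:transfer}(a) applies and gives the assertion. The last
  statement follows because a nonzero polynomial in $\zeta$ cannot vanish
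  identically on~$U$.
\end{proof}

\begin{remark}
  The laws in (b) are not created by the auxiliary variables. If the
  coefficients of~\eqref{eq:transport} depend on $x,z,w$ only, the Frobenius
  theorem gives a column $I$ of $q+s$ independent first integrals of
  $\hat V_1,\hat V_2$. Then $\beta_{jk}$ is the coboundary of
  $-(I'\Phi)^{-1}I''(\Phi_j,\Phi_k)$, and all the $\Omega_f$ are locally
  trivial.
\end{remark}

\begin{remark}\label{rem:gap}
  The proof in~\cite{K} relies on Proposition~2 there, by which $\tI$ is
  irreducible if $\tau$ is irreducible and no nontrivial conservation law of
  $\E$ becomes trivial on~$\tE$. This fails for an irreducible covering
  $\Psi_{x^i}=\mathbf X_i\Psi$, $\Psi\in SL_2(\RR)$, such as the one given by
  the Lax pair of the KdV equation. The right action of $SL_2(\RR)$ trivializes
  $\tI$. On the other hand, let a conservation law of $\E$ equal $d_hg$
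  on~$\tE$. Then $Sg$ is constant for every $S\in\mathfrak{sl}_2$. So
  $S\mapsto Sg$ vanishes on commutators, hence identically, and $g$ is a
  function on~$\E$. Part~(a) does not use that proposition, nor does it require
  differential connectedness.
\end{remark}

For isospectral Lax pairs in dimension three no extension is needed. We use the
derivative with respect to the parameter, which is the usual deformation cocycle
of a family of coverings, cf.~\cite{IKK}.

\begin{theorem}\label{thm:iso}
  Let $\E$ be normal, $n=3$, and let functions $A_1,A_2$ on $J^\infty$ depend
  smoothly on a parameter $\lambda$ and satisfy
  \[
    [D_1+A_1T,\;D_2+A_2T]=\Bigl(\sum_{k=0}^dc_k\cdot T^kF\Bigr)T.
  \]
  Fix a value $\lambda_0$ at which neither the row $c_d$ nor the pair
  $(\pd_\lambda A_1,\pd_\lambda A_2)$ has zeros on~$\E$. Then on the covering
  $\zeta_{x^i}+A_i\zeta_z=0$, $\zeta_z\neq0$, taken at $\lambda=\lambda_0$, the
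  form
  \[
    f(\zeta)\,\zeta_z\,(\pd_\lambda A_i)\,dx^i\wedge d_h\zeta
  \]
  is a conservation law. It is nontrivial in every neighborhood of each point at
  which $f(\zeta)\neq0$.
\end{theorem}

\begin{proof}
  Put $\beta_i=\zeta_z\,\pd_\lambda A_i$. From $V_i\zeta_z=-T(A_i)\zeta_z$ we
  get
  \[
    V_1\beta_2-V_2\beta_1=\zeta_z\,\pd_\lambda(V_1A_2-V_2A_1)=0.
  \]
  Further, $[\tilde D_i,\pd_\lambda-\Ev_g]=\Ev_{\beta_i-V_ig}$. If
  $\beta_i=V_ig$ on an open set, then Proposition~\ref{prop:rigid}(b), applied
  to $S=\pd_\lambda-\Ev_g$, gives $\pd_\lambda A_i=0$, contrary to the
  assumption. Now use Proposition~\ref{prop:transfer}(b) with $\kappa=1$.
\end{proof}

\section{Examples}\label{sec:examples}

All the equations below are normal.

\begin{example}\label{ex:pavlov}
  For Pavlov's equation~\cite{Pavlov}
  \[
    F=u_{yy}-u_{tx}-u_yu_{xx}+u_xu_{xy}=0
  \]
  take $(x^1,x^2,z)=(y,t,x)$, $A_1=u_x-\lambda$ and
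  $A_2=u_y+\lambda u_x-\lambda^2$. The commutator equals $FD_x$, and
  Theorem~\ref{thm:iso} applies at every $\lambda$. At $\lambda=0$ we obtain the
  covering
  \[
    \zeta_y+u_x\zeta_x=0,\qquad\zeta_t+u_y\zeta_x=0,
  \]
  for which the procedure of~\cite{K} fails. It carries the conservation laws
  \[
    m_t+(u_xm)_y+\bigl((u_y+u_x^2)m\bigr)_x=0,\qquad m=f(\zeta)\,\zeta_x^2,
  \]
  nontrivial for every $f\not\equiv0$. Laws of this kind for this particular
  equation go back to~\cite{MP,LM}.
\end{example}

\begin{example}
  The potential dispersionless KP equation $F=u_{xt}-u_xu_{xx}-u_{yy}=0$ has the
  covering
  \[
    w_y-ww_x=u_{xx},\qquad w_t-(w^2+u_x)w_x=wu_{xx}+u_{xy}.
  \]
  Here $[\hat V_1,\hat V_2]=-D_x(F)\,\pd/\pd w$ and $\pd A_1/\pd w=-1$, so
  Theorem~\ref{thm:main}(b) applies. In this case it is even enough to
  adjoin~$\zeta$. Bianchi's cocycle has the components $b_1=w_x$,
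  $b_2=u_{xx}+2ww_x$, and $V_i\zeta_x=b_i\zeta_x$. It follows that
  $\beta=\zeta_x^2(dy+2w\,dt)$ is a cocycle. If $\beta_i=V_ig$ on an open set,
  then by~\eqref{eq:L} the field with $S(w)=\zeta_x$, $S(\zeta)=g$ is an
  invisible symmetry, and $S(A_1)=-\zeta_x\neq0$. This contradicts
  Proposition~\ref{prop:rigid}(a). By Proposition~\ref{prop:transfer}(b), the
  conservation laws
  \[
    m_t=(2wm)_y+\bigl((u_x-w^2)m\bigr)_x,\qquad m=f(\zeta)\,\zeta_x^3,
  \]
  are nontrivial for every $f\not\equiv0$. The density with $f=1$ is a confluent
  limit of the generating density of~\cite{MP}.
\end{example}

\begin{example}
  Let $n=4$, $(x^1,x^2)=(x,y)$, and let the subscripts $1,2$ of $u$ stand for
  derivatives in $z^1,z^2$. The second heavenly equation
  $F=u_{2x}-u_{1y}+u_{12}^2-u_{11}u_{22}=0$ has the Lax pair
  \[
    \hat V_1=D_x+(u_{12}+\lambda)T_1-u_{11}T_2,\qquad
    \hat V_2=D_y+u_{22}T_1-(u_{12}-\lambda)T_2,
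  \]
  with $[\hat V_1,\hat V_2]=T_2(F)T_1-T_1(F)T_2$. For a matrix-valued $u$, the
  self-dual Yang--Mills equation $F=u_{2x}-u_{1y}-[u_1,u_2]=0$ has the Lax pair
  \[
    \hat V_1=D_x+\lambda T_1+(u_1\psi)\cdot\frac{\pd}{\pd\psi},\qquad
    \hat V_2=D_y+\lambda T_2+(u_2\psi)\cdot\frac{\pd}{\pd\psi},
  \]
  with $[\hat V_1,\hat V_2]=(F\psi)\cdot\pd/\pd\psi$, where $\psi\neq0$ is a
  column. Regard $\lambda$ as a nonlocal variable. Both coverings are then
  essential and have moving planes. Theorem~\ref{thm:main}(b) gives, for each
  equation, nontrivial conservation laws with an arbitrary function of two
  arguments.
\end{example}

\begin{example}\label{ex:no}
  Our last example has fixed planes. Let $(x^1,x^2)=(x,y)$ and consider the
  evolution equation $\E$
  \begin{equation}\label{eq:bad}
    u_y=B_x+uB_z-u_zB,\qquad B=\exp(u_x+uu_z),
  \end{equation}
  with the covering $\tau$
  \[
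    \zeta_x+u\zeta_z=0,\qquad\zeta_y+B\zeta_z=0,\qquad\zeta_z>0.
  \]
  It has the same shape as the covering of Example~\ref{ex:pavlov}. It is
  essential, because the commutator of $D_x+uD_z$ and $D_y+BD_z$ equals
  $(B_x+uB_z-u_zB-u_y)D_z$.

  Call a covering over $\tE$ \emph{passive} if it has finitely or countably many
  fiber coordinates $\rho^l$ with
  \[
    V_1\rho^l=V_2\rho^l=0,\qquad\nabla\rho^l=r^l(\zeta,\rho),
  \]
  where $\nabla=\zeta_z^{-1}\tilde D_z$. The Whitney powers of $\tau$ and the
  covering $\tI$ are passive: take as coordinates the $\nabla$-derivatives of
  the new unknowns. So is $\tB$, since $V_i$ annihilates
  $\operatorname{diag}(\zeta_z,1)\Phi$. Passing to invisible symmetries and
  projectivizing a linear extension preserve this form of the equations. Hence
  the whole tower built over $\tE$ in~\cite{K} consists of passive coverings.
\end{example}

\begin{theorem}\label{thm:no}
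  In Example~\textup{\ref{ex:no}}, every conservation law defined on an open
  subset of $\E$, of $\tE$, or of a passive covering over $\tE$ is locally
  trivial.
\end{theorem}

\begin{proof}
  Since $u=-\zeta_x/\zeta_z$, the manifold $\tE$ is the product of the $y$-axis
  and an open set of jets of functions $\zeta(x,z)$. Passing to the inverse
  function, we can use the coordinates $x$, $y$, $\zeta$ and
  $Z_{jk}=V_1^j\nabla^kz$. Put $v=Z_{20}=V_1u$. Then $V_2z=B=e^v$, so
  $V_2Z_{jk}=V_1^j\nabla^ke^v$.

  Let $\Omega=P\,dx\wedge d_h\zeta+dy\wedge\mu$ be a conservation law on a
  passive covering; this includes $\tE$ itself. Then $V_2P$ is a sum of a
  $V_1$-derivative and a $\nabla$-derivative. Therefore the variational
  derivative $\gamma=\sum(-V_1)^j(-\nabla)^k(\pd P/\pd Z_{jk})$ satisfies the
  adjoint linearized equation
  \begin{equation}\label{eq:cosym}
    V_2\gamma+V_1^2(e^v\gamma)=0.
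  \end{equation}
  Let $Z_{jk}$ be the lexicographically largest coordinate on which $\gamma$
  depends. If $(j,k)>(2,0)$, then the derivative of~\eqref{eq:cosym} with
  respect to $Z_{j+2,k}$ is $2e^v\,\pd\gamma/\pd Z_{jk}=0$, a contradiction. So
  $v$ is the only coordinate $Z_{jk}$ with $j\geq2$ on which $\gamma$ may
  depend. The coefficients of $Z_{40}$ and of $Z_{30}^2$ in~\eqref{eq:cosym} now
  give
  \[
    2\gamma_v+\gamma=0,\qquad\gamma_{vv}+3\gamma_v+\gamma=0,
  \]
  whence $\gamma=0$.

  Let $d'=dx\wedge V_1+d_h\zeta\wedge\nabla$. We use the homotopy formula of the
  variational complex~\cite[\S5.4]{Olver} in the variables $Z_{jk}$, centered at
  the jet of a suitable polynomial in $x,\zeta$. By this formula, a $2$-form in
  $dx,d_h\zeta$ with zero variational derivative, and likewise a $d'$-closed
  $1$-form, is locally the sum of a $d'$-exact form and a form independent of
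  the~$Z_{jk}$. A $2$-form independent of the $Z_{jk}$ is $d'$-exact, by
  integration in~$x$. So, subtracting a trivial law, we may assume that $P=0$.
  Then $d'\mu=0$, and $\mu=d'h+\mu_0$, where $\mu_0$ is $d'$-closed and
  independent of the~$Z_{jk}$. Thus
  \[
    \Omega=dy\wedge\mu=d_h\Bigl(\int\mu_0\,dy-h\,dy\Bigr).
  \]

  Finally, take a conservation law of $\E$ with the $dx\wedge dz$-coefficient
  $P$, and put $\chi=\delta P/\delta u$. Its lift to $\tE$ is locally trivial.
  So the variational derivative of $P$ with respect to $\zeta(x,z)$ vanishes:
  \[
    0=\tilde D_x(\chi/\zeta_z)+\tilde D_z(u\chi/\zeta_z)
    =\zeta_z\,V_1(\chi/\zeta_z^2).
  \]
  In the coordinates $Z_{jk}$ one sees that the kernel of $V_1$ on $\tE$
  consists of the functions of $y$ and~$\zeta$. Hence
  $\chi=\varphi(y,\zeta)\zeta_z^2$. But $\chi$ is a function on $\E$ and does
  not depend on $\zeta_z$, so $\chi=0$. The same homotopy argument, now in the
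  variables $x,z,u$, shows that the law is locally trivial.
\end{proof}

\section*{Discussion}

In dimension two, nontriviality of a finite-dimensional covering is enough to
produce a conservation law. In higher dimensions it is not enough for the
constructions considered here: by Theorem~\ref{thm:no}, the assumption of moving
planes cannot be removed from Theorem~\ref{thm:main}(b). With this assumption
one obtains infinitely many laws, and a single statement,
Proposition~\ref{prop:rigid}, replaces the proofs of nontriviality for separate
equations.

Two questions remain. Coverings with fixed planes may have conservation laws
(Example~\ref{ex:pavlov}) or not (Example~\ref{ex:no}), and we have no criterion
that separates these cases in general. Also, coverings of higher order in the
variables $z^a$, such as the Lax pair of the KP equation, are not transport
coverings. They have no Lagrangian variables, and a substitute for
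formula~\eqref{eq:Omega} is needed.

\begin{thebibliography}{99}

\bibitem{Bianchi} L.~Bianchi, Sulla trasformazione di B\"acklund per le
  superficie pseudosferiche, Rend. Accad. Lincei (5) \textbf{1} (1892), 3--12.

\bibitem{AMS-book} A.V.~Bocharov et al., \emph{Symmetries and Conservation Laws
    for Differential Equations of Mathematical Physics}, Amer. Math. Soc., 1999.

\bibitem{CK} D.M.J.~Calderbank, B.~Kruglikov, Integrability via geometry:
  dispersionless differential equations in three and four dimensions, Comm.
  Math. Phys. \textbf{382} (2021), 1811--1841; arXiv:1612.02753.

\bibitem{IKK} S.~Igonin, P.H.M.~Kersten, I.~Krasil{\cprime}shchik, On symmetries
  and cohomological invariants of equations possessing flat representations,
  Differential Geom. Appl. \textbf{19} (2003), 319--342.

\bibitem{K} I.~Krasil{\cprime}shchik, Nonlocal conservation laws of PDEs
  possessing differential coverings, arXiv:2009.09489.

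\bibitem{KS} I.~Krasil{\cprime}shchik, A.~Sergyeyev, Integrability of
  anti-self-dual vacuum Einstein equations with nonzero cosmological constant:
  an infinite hierarchy of nonlocal conservation laws, arXiv:1901.07527.

\bibitem{KSM} I.S.~Krasil{\cprime}shchik, A.~Sergyeyev, O.I.~Morozov, Infinitely
  many nonlocal conservation laws for the $ABC$ equation with $A+B+C\neq0$,
  arXiv:1511.09430.

\bibitem{Trends} I.S.~Krasil{\cprime}shchik, A.M.~Vinogradov, Nonlocal trends in
  the geometry of differential equations: symmetries, conservation laws, and
  B\"acklund transformations, Acta Appl. Math. \textbf{15} (1989), 161--209.

\bibitem{LM} A.~Lelito, O.I.~Morozov, Three-component nonlocal conservation laws
  for Lax-integrable 3D partial differential equations, J. Geom. Phys.
  \textbf{131} (2018), 89--100.

\bibitem{MP} Z.V.~Makridin, M.V.~Pavlov, Multi-dimensional conservation laws and
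  integrable systems, Stud. Appl. Math. \textbf{143} (2019), 339--355;
  arXiv:1704.04005.

\bibitem{Marvan} M.~Marvan, On zero-curvature representations of partial
  differential equations, in: \emph{Differential Geometry and Its Applications}
  (Opava, 1992), Silesian Univ., Opava, 1993, 103--122.

\bibitem{Molino} P.~Molino, Propri\'et\'es cohomologiques et propri\'et\'es
  topologiques des feuilletages \`a connexion transverse projetable, Topology
  \textbf{12} (1973), 317--325.

\bibitem{Morozov} O.I.~Morozov, Nonlocal conservation laws for the
  two-dimensional Euler equation in vorticity form, arXiv:2507.22578.

\bibitem{Olver} P.J.~Olver, \emph{Applications of Lie Groups to Differential
    Equations}, 2nd ed., Springer, 1993.

\bibitem{Pavlov} M.V.~Pavlov, Integrable hydrodynamic chains, J. Math. Phys.
  \textbf{44} (2003), 4134--4156.

\end{thebibliography}

\end{document}
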